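# Curvature bounds on the critical temperature and the mass gap of four-fermion models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $N$ Gross–Neveu model is considered at finite temperature on simply connected surfaces of variable curvature, where the condensate cannot be assumed uniform. The critical surfaces and mass gaps known for constant curvature are shown to be sharp bounds for this problem. If the Gauss curvature is at least $\kappa$, the critical temperature and the local mass cannot exceed their values on the surface of constant curvature $\kappa$. If it is at most $\kappa$, the opposite inequalities hold, with a condition on the injectivity radius when $\kappa>0$. The coupling is arbitrary, and no expansion in the curvature or in derivatives is made. The results follow from a pointwise comparison theorem for the Dirac Green's function with a position dependent mass.

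## Introduction

The Gross–Neveu (GN) model [1] is a standard setting in which to ask how geometry affects dynamical mass generation. On a manifold $\Sigma\times S^1$ it describes interacting fermions on a curved surface $\Sigma$ at temperature $T$. Vitale [2], continuing [3], solved its large $N$ limit when $\Sigma$ is a sphere or a pseudosphere of radius $r$, and found the critical surface relating $T$, $r$ and the coupling $q$. Positive curvature lowers the critical temperature and negative curvature raises it.

The early literature is reviewed in [4]. Symmetry breaking by constant negative curvature, now called gravitational catalysis, was explained by dimensional reduction in [5] and studied with the renormalization group in [6]. It has been turned into bounds on the curvature of space-time [7, 8], with homogeneous spaces standing in for local patches of a general geometry. For variable curvature one has weak curvature expansions [4], truncated heat kernel resummations [9, 10], and numerical solutions on particular surfaces [11]. These support the same qualitative picture. To our knowledge, however, it has not been established for general metrics, and no sharp bound on the critical temperature is available.

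The existing comparison theorems do not settle the question. For scalars, the heat kernel grows with the curvature [12], which is opposite to the behaviour needed here. Eigenvalue comparisons on closed surfaces go back to [13] for the first Dirac eigenvalue, and have recently been obtained for higher Laplace [14] and Dirac [15] eigenvalues. The gap equation involves instead the renormalized Green's function at a single point, and it must also be studied on open surfaces.

In this paper we prove that the results of [2] bound those of all other simply connected geometries. Let $T_\kappa$ and $m_\kappa(T)$ be the critical temperature and the mass gap for constant Gauss curvature $\kappa$. Suppose that $\Sigma$ has bounded geometry and that its curvature satisfies $\kappa_1\le K\le\kappa_2$, with either $\kappa_1>0$ or $\kappa_2\le0$. Then

$$T_{\kappa_2}\le T_c(\Sigma)\le T_{\kappa_1},\qquad m_{\kappa_2}(T)\le\sigma(x)\le m_{\kappa_1}(T).$$

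The second pair of inequalities holds at every point, for every solution $\sigma$ of the gap equation with $\inf\sigma>0$. Such a solution exists whenever $T<T_{\kappa_2}$.

The main idea is that the ratio of the two components of the Green's function maps $\Sigma$ into the hyperbolic plane, with an antiholomorphic derivative bounded by the mass. We prove a sharp Schwarz lemma for this map. Several ingredients are borrowed. Treating the massive Dirac equation as an equation for generalized analytic functions [16], and the related geometry of surfaces in Minkowski space, are familiar from the Ising model [17]. The length-area argument goes back to Ahlfors and Gromov [18]. A sphere-valued map and a level set comparison were recently used for a different Dirac problem, the Faber–Krahn inequality [19].

Section 1 sets up the gap equation and recalls the constant curvature solution. Section 2 states and proves the comparison theorems. Two analytic lemmas are proved in the appendices.

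## 1 The Gross–Neveu model on $\Sigma\times S^1$

Throughout, $\Sigma$ is a smooth, complete, simply connected surface. It is therefore topologically a sphere or a plane, and has a unique spin structure. It has *bounded geometry* if its injectivity radius is positive and $K$ and each of its covariant derivatives are bounded. This is automatic when $\Sigma$ is closed. Given a point $x$, we write $\rho$ for the distance from $x$ and $B_\rho$ for the ball of radius $\rho$. The functions $K_0,K_1$ are modified Bessel functions.

We use the conventions of [2]. The Dirac operator $\mathcal D$ on $\Sigma\times S^1$ is antihermitian and acts on two-component spinors, antiperiodic on a circle of length $1/T$. At large $N$ the auxiliary field obeys

$$\frac{\sigma(x)}{q}=\frac12\,{\rm tr}\,\langle x|(\mathcal D+\sigma)^{-1}|x\rangle . \tag{1.1}$$

For a static real field we separate the frequencies $\omega=(2n+1)\pi T$, $n\in\mathbb Z$. With $D$ the Dirac operator of $\Sigma$, put

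$$S_\omega=(D-i\omega\gamma_3+\sigma)^{-1}.$$

Since $\gamma_3(D+\sigma)$ is self-adjoint, $\|S_\omega\|\le1/|\omega|$.

To renormalize (1.1) we subtract the flat propagator of mass $\sigma(x)$ and add back its $\zeta$-regularized value. Define

$$c_\omega(x)=\lim_{x'\to x}\Big[\frac12{\rm tr}\,S_\omega(x',x)-\frac{\sigma(x)}{2\pi}K_0(W\rho)\Big],\qquad W=\sqrt{\sigma(x)^2+\omega^2}. \tag{1.2}$$

The gap equation is then

$$\mathcal F[\sigma](x)\equiv\sigma(x)\Big[\zeta_0(\sigma(x),T)-\frac1q\Big]+T\sum_\omega c_\omega(x)=0, \tag{1.3}$$

where

$$\zeta_0(m,T)=-\frac{T}{2\pi}\log\Big(2\cosh\frac m{2T}\Big).$$

As in [2], the renormalized coupling $1/q$ is any real number, and its flat space critical value is zero.

Let $\Sigma_\kappa$ be the simply connected surface of constant curvature $\kappa$, and $h_\kappa(t)$ its equal point spinor heat kernel. For $\sigma=m$ constant one has $c_\omega=m\,g_\kappa(W)/2\pi$, with

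$$g_\kappa(W)=2\pi\int_0^\infty dt\;e^{-W^2t}\Big[h_\kappa(t)-\frac1{4\pi t}\Big]. \tag{1.4}$$

Thus $g_0=0$ and, in terms of the digamma function $\Psi$,

$$g_{1/r^2}=\log Wr-{\rm Re}\,\Psi(1+iWr),\qquad g_{-1/r^2}=\log Wr-\Psi(Wr)-\frac1{2Wr}.$$

Equation (1.3) reduces to the gap equation of [2],

$$m\Big[\zeta_\kappa(m,T)-\frac1q\Big]=0,\qquad \zeta_\kappa(m,T)=\zeta_0(m,T)+\frac T{2\pi}\sum_\omega g_\kappa\big(\sqrt{m^2+\omega^2}\big). \tag{1.5}$$

Up to a constant counterterm, $\zeta_\kappa$ is the spectral integral of $\tanh(E/2T)/2E$, where $E^2=-D^2+m^2$. It is therefore strictly decreasing in $m\ge0$ and in $T$. Since $g_\kappa=O(W^{-2})$, it tends to $-\infty$ when either variable grows.

We define $T_\kappa$ by $\zeta_\kappa(0,T_\kappa)=1/q$, with $T_\kappa=0$ if there is no positive solution. For $T<T_\kappa$ we let $m_\kappa(T)$ be the positive root of (1.5), and otherwise $m_\kappa(T)=0$. We recall three facts from [2]:

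- For $\kappa=1/r^2$, one has $T_\kappa>0$ exactly when $1/q<-1/(8\pi r)$.
- For $\kappa=-1/r^2$, one has $T_\kappa>0$ for every coupling.
- For $\kappa=-1/r^2$ and $1/q=0$, one has $T_\kappa=1/(2\pi r)$.

For variable $\sigma$, (1.3) is a nonlocal equation of first order. Its leading part is

$$P=\frac1{16}\sqrt{1-\Delta},$$

where $\Delta\le0$ is the scalar Laplacian. At a point, $P\varphi(x)$ means $\lim_{t\to0}(\varphi-e^{-tP}\varphi)(x)/t$. Let $C_b$ be the space of bounded continuous real functions on $\Sigma$.

**Lemma 1.** *Let $\Sigma$ have bounded geometry and let $T>0$.*

*(i) There is an odd map $\mathcal N:C_b\to C_b$ such that*

$$\mathcal F[\sigma](x)=-P\sigma(x)+\mathcal N[\sigma](x) \tag{1.6}$$

*whenever $\sigma$ is bounded, Hölder continuous, and $C^2$ near $x$. The map $\mathcal N$ is Lipschitz on bounded sets. If $\sigma_j\to\sigma$ boundedly and locally uniformly, then $\mathcal N[\sigma_j]\to\mathcal N[\sigma]$ pointwise.*

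*(ii) $P^{-1}$ is bounded from $C_b$ to the Hölder space $C^{1/2}$, and $PP^{-1}\varphi=\varphi$ at every point.*

*(iii) If $\varphi\in C_b$, and $P\varphi$ exists and is $\le0$ wherever $\varphi>0$, then $\varphi\le0$.*

The proof is in appendix A. By a *solution* of the gap equation we mean a function $\sigma\in C_b$ satisfying its integral form,

$$\sigma=P^{-1}\mathcal N[\sigma].$$

By the lemma, this includes every pointwise solution of (1.3) that is bounded, Hölder continuous and $C^2$. As in [2], the critical temperature $T_c(\Sigma)$ is the supremum of the temperatures at which a nonzero solution exists. It is zero if there are none.

## 2 The Gross–Neveu model with variable curvature

Put $\rho_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$, and $\rho_\kappa=\infty$ for $\kappa\le0$. We consider two hypotheses.

- **(L)** $K\ge\kappa$.
- **(U)** $K\le\kappa$, and the injectivity radius is at least $\rho_\kappa$.

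The condition on the injectivity radius is automatic if $\kappa\le0$, by the Cartan–Hadamard theorem. It is also automatic if $\Sigma$ is closed and $0<K\le\kappa$, by Klingenberg's theorem [20].

**Theorem 1.** *Let $\Sigma$ have bounded geometry, let $T>0$, and let $1/q$ be arbitrary.*

*(a) Under (L), every solution satisfies $|\sigma(x)|\le m_\kappa(T)$ at every point. In particular $T_c(\Sigma)\le T_\kappa$.*

*(b) Under (U), for each $T<T_\kappa$ there is a solution with $\sigma(x)\ge m_\kappa(T)$ at every point. Every solution with $\inf\sigma>0$ satisfies this bound. In particular $T_c(\Sigma)\ge T_\kappa$.*

*(c) Let $\Sigma$ be closed. Under (L), for $T\ge T_\kappa$, the field $\sigma=0$ minimizes the real part of the effective action among all smooth fields on $\Sigma\times S^1$. Under (U), for $T<T_\kappa$, it is not even a local minimum.*

All the bounds are attained on $\Sigma_\kappa$. They follow from a statement about a single frequency, which does not need bounded geometry.

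**Theorem 2.** *Let $\sigma$ be bounded and Hölder continuous, and let $\omega\ne0$. Suppose $\sigma(x)=M>0$, and put $W=\sqrt{M^2+\omega^2}$.*

*(a) If (L) holds and $|\sigma|\le M$ on $\Sigma$, then $2\pi c_\omega(x)\le M g_\kappa(W)$.*

*(b) If (U) holds and $\sigma\ge M$ on $\Sigma$, then $2\pi c_\omega(x)\ge M g_\kappa(W)$.*

For constant $\sigma$, this compares the condensate of a free massive fermion, point by point, with its constant curvature value.

### 2.1 The Green's function as a map into the pseudosphere

In a conformal coordinate, $ds^2=\Omega^2|dz|^2$ and

$$D=\Omega^{-3/2}\begin{pmatrix}0&2\partial\\2\bar\partial&0\end{pmatrix}\Omega^{1/2},\qquad\gamma_3={\rm diag}(1,-1).$$

Near $x$ we choose $z(x)=0$ and $\Omega=1+O(|z|^2)$. Let $\psi=(\psi_1,\psi_2)$ be the second column of $S_\omega(\cdot,x)$, and put

$$u=2\pi\Omega^{1/2}\psi_1,\qquad v=2\pi\Omega^{1/2}\,\overline{\psi_2},\qquad w=\sigma+i\omega .$$

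Both $u$ and $v$ transform as coefficients of $(dz)^{1/2}$. They satisfy

$$2\bar\partial u+\Omega w\bar v=2\pi\delta_x,\qquad 2\bar\partial v+\Omega w\bar u=0 . \tag{2.1}$$

The scalar $n=\Omega^{-1}(|u|^2+|v|^2)=4\pi^2|\psi|^2$ is integrable outside any ball around $x$.

**Behaviour at the source.** For some $\alpha>0$ and complex constants $u_0$ and $g$,

$$u=\frac1z+u_0+O(\rho^\alpha),\qquad v=w(x)\,[K_0(W\rho)+g]+O(\rho^\alpha). \tag{2.2}$$

To see this, start from $u,v\in L^p_{\rm loc}$, $p<2$. Inverting $\bar\partial$ in (2.1) gives $v\in L^p_{\rm loc}$ for all finite $p$, so $u-1/z$ is Hölder continuous. Then $\bar\partial(v+w(x)\log|z|)$ lies in $L^p$ for some $p>2$, so $v+w(x)\log|z|$ is Hölder continuous too. Interior Schauder estimates on annuli show that the remainders in (2.2) have gradients $O(\rho^{\alpha-1})$.

The first column of $S_\omega(\cdot,x)$ is $(\overline{\psi_2},\overline{\psi_1})$. Hence

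$$2\pi c_\omega(x)={\rm Re}\,[w(x)g]. \tag{2.3}$$

**A flux identity.** For a one-form $Q\,dz$, and $\rho$ below the injectivity radius, define

$$\Phi_Q(\rho)=\frac1{2\pi i}\oint_{\partial B_\rho}Q\,dz .$$

By (2.1), $2\bar\partial(uv)=-\Omega^2wn$ away from $x$. Since $n$ is integrable, Stokes' theorem has no contribution from infinity. Together with (2.2) it gives

$$\Phi_{uv}(\rho)=\frac1{2\pi}\int_{\Sigma\setminus B_\rho}w\,n\,dA,\qquad \Phi_{uv}(\epsilon)=w(x)[K_0(W\epsilon)+g]+o(1)\quad(\epsilon\to0). \tag{2.4}$$

The topology of $\Sigma$ enters through the next lemma.

**Lemma 2.** *One has $|v|<|u|$ on $\Sigma\setminus\{x\}$.*

*Proof.* For $|c|=1$, the combination $F=cu+\bar cv$ satisfies $2\bar\partial F=-\Omega w\bar F$ away from $x$. By the similarity principle [16], $F$ is locally a meromorphic function times a continuous function without zeros. Its zeros are therefore isolated and have positive index. Its only pole is the simple one at $x$.

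If $\Sigma$ is a sphere, the bundle of half-differentials has degree $-1$. This degree is the number of zeros minus the number of poles, so $F$ has no zeros.

If $\Sigma$ is a plane, take a smooth disc containing $B_{2j}$ and extend its metric and $\sigma$ to a sphere. Let $\psi^{(j)}$ be the Green's function on that sphere. Let $\chi_j$ be a cutoff equal to $1$ on $B_j$, supported in $B_{2j}$, with gradient bounded uniformly in $j$. The bound $\|S_\omega\|\le1/|\omega|$ gives

$$\|\psi^{(j)}-\chi_j\psi\|_2\le\frac C{|\omega|}\|\psi\|_{L^2(\Sigma\setminus B_j)}\to0 .$$

By elliptic regularity the convergence is locally uniform. A zero of $F$, having positive index, would then persist on the spheres for large $j$. This has just been excluded.

Since $F\neq0$ for every $c$, we have $|u|\ne|v|$ everywhere. Near $x$ we have $|u|>|v|$, and the lemma follows by connectedness. ∎

The scalar function $f=v/u$ thus maps $\Sigma$ into the unit disc, with $f(x)=0$. By (2.1),

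$$2\bar\partial f=-\Omega\,w\,(1-|f|^2)\,\frac{\bar u}{u}. \tag{2.5}$$

We give the disc the metric $2|df|/(1-|f|^2)$, which has curvature $-1$, and write $\|\cdot\|_H$ for the corresponding norm. If $f_1,f_2$ are the derivatives along an oriented orthonormal frame of $\Sigma$, then (2.5) implies

$$\|f_1+if_2\|_H=2|w| . \tag{2.6}$$

**The map for constant curvature.** Write the metric of $\Sigma_\kappa$ as $d\rho^2+s(\rho)^2d\theta^2$, where $s''+\kappa s=0$, $s(0)=0$ and $s'(0)=1$. Take $w$ constant. Its phase can be absorbed in $v$, so that $w$ is replaced by $W$.

Rotation and reflection symmetry give $f=y(\rho)e^{i\theta}$ with $y$ real. The sign of $y$ is that of $\Phi_{uv}$, which is positive by (2.4). Using also Lemma 2, (2.2) and (2.5), we find on $0<\rho<\rho_\kappa$

$$0<y<1,\qquad y'=\frac ys-W(1-y^2), \tag{2.7}$$

$$y=W\rho\,[K_0(W\rho)+g_\kappa(W)+o(1)]\qquad(\rho\to0). \tag{2.8}$$

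For $\kappa>0$, continuity of $f$ at the antipode gives $y\to0$ as $\rho\to\rho_\kappa$.

Put $y=\tanh(\lambda_0/2)$, so that $\lambda_0'=\sinh\lambda_0/s-2W$. We shall need the inequality

$$\sinh\lambda_0>Ws . \tag{2.9}$$

To prove it, let $p=\sinh\lambda_0/(Ws)>0$. Then

$$sp'=(p-2)\cosh\lambda_0-ps'.$$

Since $s'\ge-1$, we have $sp'<2p-2$ wherever $p\le1$. So if $p\le1$ at some radius, $p$ decreases from there on. For $\kappa\le0$ this gives $\lambda_0'=W(p-2)\le-W$, and $\lambda_0$ reaches zero. For $\kappa>0$ the integral $\int d\rho/s$ diverges at $\rho_\kappa$, so $p$ reaches zero before $\rho_\kappa$. Both conclusions contradict $y>0$.

### 2.2 Curvature bounded from below

We prove Theorem 2(a). Its hypothesis gives $|w|\le W$ everywhere.

Let $A(\rho)$ be the integral over $B_\rho$ of the hyperbolic Jacobian of $f$. It is finite and locally absolutely continuous. For almost every $\rho$, the boundary of $B_\rho$ consists of rectifiable closed curves. Let $L$ be their total length and $\ell$ the hyperbolic length of their image. We use two classical inequalities:

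$$L\le2\pi s(\rho),\qquad \ell^2\ge4\pi|A|+A^2 . \tag{2.10}$$

The first is Bishop's comparison for $K\ge\kappa$ [20]. The second is the isoperimetric inequality of the hyperbolic plane [21]. It remains valid for curves with self-intersections. Indeed, one applies it to the sets where the winding number is $\ge k$ or $\le-k$, for $k\ge1$, and uses the subadditivity of $\sqrt{4\pi A+A^2}$.

On $\partial B_\rho$ take the frame formed by the outward normal and the tangent. By (2.6), the Jacobian satisfies

$$\langle if_1,f_2\rangle_H=\|f_2\|_H^2+\langle i(f_1+if_2),f_2\rangle_H\ge\|f_2\|_H^2-2W\|f_2\|_H .$$

The coarea formula and the Cauchy–Schwarz inequality now give

$$A'\ge\frac{\ell^2}{2\pi s}-2W\ell\qquad\text{for almost every }\rho<\rho_\kappa. \tag{2.11}$$

Where $A>0$, define $\lambda>0$ and $Y<1$ by

$$A=2\pi(\cosh\lambda-1),\qquad Y=\tanh(\lambda/2).$$

Thus $Y$ is the Euclidean radius of the centred disc of hyperbolic area $A$. We claim that $Y\le y$.

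At a radius where $Y>y$, equations (2.9) and (2.10) give $\ell\ge2\pi\sinh\lambda>2\pi Ws$. In this range the right side of (2.11) increases with $\ell$. Replacing $\ell$ by $2\pi\sinh\lambda$ we obtain

$$\lambda'\ge\frac{\sinh\lambda}s-2W,\qquad\text{that is,}\qquad Y'\ge\frac Ys-W(1-Y^2).$$

Subtracting (2.7),

$$(Y-y)'\ge\frac{Y-y}s+W(Y-y)^2 .$$

So a positive difference $Y-y$ stays positive and grows. For $\kappa>0$ the first term makes it exceed $1$ before $\rho_\kappa$. For $\kappa\le0$ the second term does so at a finite radius. This is impossible, since $Y<1$, and the claim is proved.

Now let $\rho\to0$. By (2.2) and the gradient bounds following it, $f(\partial B_\rho)$ is a star-shaped curve that winds once around the origin. Its Euclidean distance from the origin is uniformly $W\rho\,[K_0(W\rho)+{\rm Re}\,g+o(1)]$. The same expression therefore holds for $Y$. Comparing with (2.8),

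$${\rm Re}\,g\le g_\kappa(W). \tag{2.12}$$

To control the imaginary part of $g$, multiply (2.4) by $\overline{w(x)}$ and take imaginary parts. This gives

$$\omega\,{\rm Im}\,g=\frac{\omega^2}{2\pi W^2}\int_\Sigma(M-\sigma)\,n\,dA\ge0 .$$

Hence, by (2.3) and (2.12),

$$2\pi c_\omega(x)=M\,{\rm Re}\,g-\omega\,{\rm Im}\,g\le Mg_\kappa(W).\qquad∎$$

### 2.3 Curvature bounded from above

We prove Theorem 2(b). The method is to construct a trial map with a large derivative at $x$, and to show that it bounds the condensate from below.

**Lemma 3.** *Assume (U), and let $0<\epsilon<R<\rho_\kappa$. There is a continuous function $Z$ on $\overline{B_R}$, with first derivatives in $L^p$ for every finite $p$, such that*

$$|Z|\le1,\qquad 2|\bar\partial Z|\le\Omega W(1-|Z|^2),\qquad |Z|=y(R)\ \text{ on }\partial B_R .$$

*Moreover $Z$ is holomorphic in $B_\epsilon$ and vanishes at $x$. Its derivative there is real and satisfies*

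$$Z'(0)\ge W[K_0(W\epsilon)+g_\kappa(W)]+o(1)\qquad(\epsilon\to0). \tag{2.13}$$

The construction is in appendix B. Consider the one-form $Q\,dz$ with

$$Q=uv-\frac MW\,Z\,u^2 .$$

Away from $x$, (2.1) gives

$$-2\bar\partial Q=\Omega w(|u|^2+|v|^2)+\frac MW\big[\,2u^2\bar\partial Z-2\Omega wZu\bar v\,\big].$$

The hypothesis $\sigma\ge M$ implies $M|w|/W\le\sigma$. Therefore

$$\begin{aligned}-\Omega^{-1}{\rm Re}\,(2\bar\partial Q)&\ge\sigma\big(|u|^2+|v|^2-2|Z||u||v|\big)-M(1-|Z|^2)|u|^2\\&=\sigma\big(|v|-|Z||u|\big)^2+(\sigma-M)(1-|Z|^2)|u|^2\ \ge\ 0 .\end{aligned} \tag{2.14}$$

By Stokes' theorem, ${\rm Re}\,\Phi_Q(\epsilon)\ge{\rm Re}\,\Phi_Q(R)$. Also ${\rm Re}\,\Phi_{uv}(R)\ge0$ by (2.4). Thus

$${\rm Re}\,\Phi_Q(\epsilon)\ge-\frac{y(R)}{2\pi}\oint_{\partial B_R}n\,ds . \tag{2.15}$$

We next evaluate the left side. By (2.2), $u^2=z^{-2}+2u_0z^{-1}+O(\rho^{\alpha-1})$. In $B_\epsilon$ the function $Z$ is holomorphic, bounded by $1$, and zero at $x$. Cauchy's formula then gives $\Phi_{Zu^2}(\epsilon)=Z'(0)+O(\epsilon^\alpha)$. Using (2.3), (2.4) and (2.13),

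$${\rm Re}\,\Phi_Q(\epsilon)\le2\pi c_\omega(x)-Mg_\kappa(W)+o(1),$$

because the divergent terms $MK_0(W\epsilon)$ cancel. Letting $\epsilon\to0$ in (2.15),

$$2\pi c_\omega(x)-Mg_\kappa(W)\ge-\frac{y(R)}{2\pi}\oint_{\partial B_R}n\,ds .$$

Finally let $R\to\rho_\kappa$. For $\kappa>0$ the integral stays bounded and $y(R)\to0$. For $\kappa\le0$ the integral tends to zero along a sequence of radii, since $n$ is integrable. In both cases the right side tends to zero. ∎

### 2.4 The mass gap and the critical temperature

Summing Theorem 2 over the frequencies gives, at a point where $\sigma(x)=M>0$,

$$\mathcal F[\sigma](x)\le M\Big[\zeta_\kappa(M,T)-\frac1q\Big]\qquad\text{under (L), if }|\sigma|\le M, \tag{2.16}$$

$$\mathcal F[\sigma](x)\ge M\Big[\zeta_\kappa(M,T)-\frac1q\Big]\qquad\text{under (U), if }\sigma\ge M. \tag{2.17}$$

We apply these only to Hölder continuous fields that are constant near $x$. For such fields (1.6) holds.

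**Proof of Theorem 1(a).** Let $\sigma$ be a solution with $\mu=\sup|\sigma|>m_\kappa(T)$. Since $\mathcal N$ is odd, we may assume $\mu=\sup\sigma$. For $0<M<\mu$, let $\hat\sigma$ be $\sigma$ truncated to the interval $[-M,M]$, and put $\varphi=\sigma-\hat\sigma$. Wherever $\varphi>0$, Lemma 1 and (2.16) give

$$P\varphi=\mathcal F[\hat\sigma]+\mathcal N[\sigma]-\mathcal N[\hat\sigma]\le M\Big[\zeta_\kappa(M,T)-\frac1q\Big]+C(\mu-M).$$

Since $\zeta_\kappa(\mu,T)<1/q$, the right side is negative for $M$ close to $\mu$. Lemma 1(iii) then gives $\sigma\le M$, a contradiction. ∎

**Proof of Theorem 1(b).** Suppose first that a solution has $0<\mu=\inf\sigma<m_\kappa(T)$. For $M>\mu$ put $\hat\sigma=\max(\sigma,M)$ and $\varphi=\hat\sigma-\sigma$. Wherever $\varphi>0$, (2.17) gives

$$P\varphi=-\mathcal F[\hat\sigma]+\mathcal N[\hat\sigma]-\mathcal N[\sigma]\le-M\Big[\zeta_\kappa(M,T)-\frac1q\Big]+C(M-\mu).$$

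This is negative for $M$ close to $\mu$. Lemma 1(iii) gives $\sigma\ge M$, again a contradiction.

For existence, choose $\kappa'\le\kappa$ with $K\ge\kappa'$. Theorem 2(a), applied to $\Sigma_\kappa$ with constant $\sigma$, gives $g_\kappa\le g_{\kappa'}$. Hence $0<m_\kappa(T)\le m_{\kappa'}(T)$. Let $\hat\sigma$ now denote truncation to $[m_\kappa(T),m_{\kappa'}(T)]$.

By Lemma 1, the map $\sigma\mapsto P^{-1}\mathcal N[\hat\sigma]$ sends $C_b$ into a fixed closed ball of $C^{1/2}$. This ball is convex, and compact for locally uniform convergence. The map is continuous on it, by Lemma 1(i) and dominated convergence. The Schauder–Tychonoff theorem provides a fixed point $\sigma$.

Wherever $\sigma\ne\hat\sigma$ we have $P(\sigma-\hat\sigma)=\mathcal F[\hat\sigma]$. Where $\sigma>\hat\sigma$ this is $\le0$, by (2.16) with $\kappa'$. Where $\sigma<\hat\sigma$ it is $\ge0$, by (2.17). Applying Lemma 1(iii) to $\pm(\sigma-\hat\sigma)$ gives $\sigma=\hat\sigma$. Thus $\sigma$ is a solution, and $\sigma\ge m_\kappa(T)$. ∎

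**Proof of Theorem 1(c).** Let $H_\sigma=(\mathcal D+\sigma)^\dagger(\mathcal D+\sigma)$. Normalized as in (1.1), the real part of the effective action is

$$I[\sigma]=\lim_{t_0\to0}\Big\{\frac1{2q(t_0)}\int_{\Sigma\times S^1}\sigma^2+\frac14\int_{t_0}^\infty\frac{dt}t\,{\rm Tr}\big(e^{-tH_\sigma}-e^{-tH_0}\big)\Big\},$$

where $1/q(t_0)=1/q+\int_{t_0}^\infty(4\pi t)^{-3/2}dt$. Jensen's inequality in an eigenbasis of $H_0$ gives

$${\rm Tr}\big(e^{-tH_\sigma}-e^{-tH_0}\big)\ge-t\,{\rm Tr}\big[(H_\sigma-H_0)e^{-tH_0}\big].$$

Here $H_\sigma-H_0=\sigma^2+[\sigma,\mathcal D]$. The commutator drops out of the trace, because $\mathcal D$ commutes with $H_0$. Therefore

$$I[\sigma]\ge\frac12\int_{\Sigma\times S^1}\sigma^2\Big[\frac1q-\zeta_0(0,T)-\frac T{2\pi}\sum_\omega g_\Sigma(x,|\omega|)\Big], \tag{2.18}$$

where $g_\Sigma(x,W)$ is defined by (1.4) with the heat kernel of $\Sigma$ at $x$. For small constant $\sigma$, (2.18) is an equality up to $O(\sigma^4)$.

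Theorem 2 with constant mass says that $g_\Sigma\le g_\kappa$ under (L) and $g_\Sigma\ge g_\kappa$ under (U). So the bracket in (2.18) is nonnegative under (L) when $T\ge T_\kappa$. It is negative under (U) when $T<T_\kappa$. This proves both assertions. ∎

## 3 Conclusions

The critical surfaces and mass gaps found in [2] are sharp bounds for the large $N$ GN model on simply connected surfaces of variable curvature. Combining Theorem 1 with the values recalled in section 1 gives the following for surfaces of bounded geometry.

- If $K\ge1/r^2$ and $1/q\ge-1/(8\pi r)$, no mass is generated at any positive temperature, whatever the shape of the surface.
- If $K\le-1/r^2$, a mass is generated at low temperature for every coupling. There is a solution whose mass is nowhere smaller than on the pseudosphere of radius $r$.
- If $-1/r_1^2\le K\le-1/r_2^2$ and the coupling has its flat space critical value, then

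$$\frac1{2\pi r_2}\le T_c(\Sigma)\le\frac1{2\pi r_1}.$$

The bounds do not depend on how rapidly the curvature varies.

The global hypotheses cannot be dropped. On a flat cylinder of circumference $L$, the method of images gives $g_\Sigma=2\sum_{k\ge1}(\pm1)^kK_0(kWL)$ for periodic and antiperiodic spinors respectively. The first value is positive and the second negative, although $K=0$ in both cases.

On open surfaces we have used the criterion of [2] for symmetry breaking, namely the existence of a nonzero bounded solution. We have not addressed the order of the transition for variable curvature, the effect of a chemical potential, or $1/N$ corrections.

## Appendix A

Here we prove Lemma 1. Constants may depend on $T$, $q$, the geometry and a bound for $|\sigma|$, but not on $x$ or $\omega$.

**The operator $P$.** We use standard properties of the scalar heat semigroup in bounded geometry: conservation of probability, the uniform short time expansion, Gaussian decay, and the estimate $\|\nabla e^{t\Delta}\varphi\|_\infty\le C(1+t^{-1/2})\|\varphi\|_\infty$.

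The last estimate and the formula

$$P^{-1}=\frac{16}{\sqrt\pi}\int_0^\infty dt\;t^{-1/2}e^{t(\Delta-1)}$$

give the Hölder bound in (ii). Also $(1-e^{-tP})P^{-1}\varphi=\int_0^te^{-t'P}\varphi\,dt'$, which gives the pointwise identity in (ii).

For bounded $\varphi$ of class $C^2$ near $x$, subordination gives

$$16P\varphi(x)=\varphi(x)+{\rm p.v.}\!\int J(x,x')\,[\varphi(x)-\varphi(x')]\,dA', \tag{A.1}$$

$$J(x,x')=\frac1{2\sqrt\pi}\int_0^\infty dt\;t^{-3/2}e^{-t}\,e^{t\Delta}(x,x')=\frac1{2\pi\rho^3}+O(\rho^{-1})\qquad(\rho\to0).$$

Away from the diagonal, $J$ is uniformly integrable.

For (iii), suppose $\sup\varphi>0$. Choose $x_0$ with $\varphi(x_0)>\sup\varphi-\epsilon$. Let $0\le b\le1$ be a bump function of fixed radius with $b(x_0)=1$, so that $|Pb|\le C$. Then $\varphi+2\epsilon b$ attains its maximum at some point $x_1$, and $\varphi(x_1)>\sup\varphi-\epsilon$. The kernel of $e^{-tP}$ is positive with total mass $e^{-t/16}$. Hence, for small $\epsilon$,

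$$P\varphi(x_1)\ge\frac{\varphi(x_1)}{16}-2C\epsilon>0,$$

contrary to the hypothesis.

**Estimates on the Green's function.** The bound $\|S_\omega\|\le1/|\omega|$ and the Lichnerowicz formula give $\|\nabla S_\omega\|\le C$. We combine this with the inequality $\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{H^1}$. The same argument applies to $S_\omega^\dagger$, so by duality

$$\|S_\omega\|_{L^2\to L^4}+\|S_\omega\|_{L^{4/3}\to L^2}\le C|\omega|^{-1/2}. \tag{A.2}$$

By interpolation, $S_\omega$ also maps $H^{-1/2}$ to $H^{1/2}$, hence $L^{4/3}$ to $L^4$.

Let $\psi^0$ be the spinor $\psi$ for $\sigma=0$. Let $\psi^{\rm fl}$ be its flat counterpart, written in normal coordinates and a radially parallel frame. Then

$$|\psi^{\rm fl}|^2=k_\omega(\rho)\equiv\frac{\omega^2}{4\pi^2}\big[K_0^2+K_1^2\big](|\omega|\rho).$$

Write $\psi^0=\chi\psi^{\rm fl}+\psi^1$, with $\chi$ a fixed radial cutoff equal to $1$ near $x$. In this frame $D$ differs from the flat operator by $O(\rho^2)\partial+O(\rho)$. Thus $(D-i\omega\gamma_3)\psi^1$ is supported where $\chi$ is, and is bounded by $Ce^{-|\omega|\rho/2}$. Its $L^2$ norm is $O(|\omega|^{-1})$. Consequently

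$$\|\psi^1\|_2\le C\omega^{-2},\qquad\|\psi^1\|_4\le C|\omega|^{-3/2},\qquad\|\chi\psi^{\rm fl}\|_{4/3}\le C|\omega|^{-1/2},$$

the last bound by scaling. With $U=S_\omega\sigma\psi^0$, Hölder's inequality and (A.2) give

$$\big\||\psi^0|^2-\chi^2k_\omega\big\|_1\le C\omega^{-2},\qquad\|U\|_2\le C|\omega|^{-1}. \tag{A.3}$$

**Decomposition of the gap equation.** The real part of (2.4), whose derivation does not use Lemma 1, reads

$$c_\omega(x)=\lim_{\epsilon\to0}\Big[\int_{\rho>\epsilon}\sigma|\psi|^2dA-\frac{\sigma(x)}{2\pi}K_0(W\epsilon)\Big].$$

We have $\psi=\psi^0-U$. The identity $S_\omega+S_\omega^\dagger=2S_\omega^\dagger\sigma S_\omega$ gives ${\rm Re}\langle\sigma\psi^0,U\rangle=\langle U,\sigma U\rangle$. Hence

$$\begin{aligned}c_\omega(x)={}&\int\chi^2k_\omega\,[\sigma-\sigma(x)]\,dA+\int\sigma\,\big(|\psi^0|^2-\chi^2k_\omega\big)\,dA\\&+a_\omega(x)\sigma(x)+\frac{\sigma(x)}{4\pi}\log\Big(1+\frac{\sigma(x)^2}{\omega^2}\Big)-\langle U,\sigma U\rangle,\end{aligned} \tag{A.4}$$

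where

$$a_\omega(x)=\lim_{\epsilon\to0}\Big[\int_{\rho>\epsilon}\chi^2k_\omega\,dA-\frac{K_0(|\omega|\epsilon)}{2\pi}\Big].$$

In flat space with $\chi=1$ this limit vanishes, because $(tK_0K_1)'=-t(K_0^2+K_1^2)$. The area element differs from the flat one by a factor $1+O(\rho^2)$, so $a_\omega=O(\omega^{-2})$.

By (A.3), every term of (A.4) except the first is $O(\omega^{-2})$. These terms are continuous in $x$, since $\psi^0$ depends continuously on $x$ in $L^{4/3}+L^2$. They are odd in $\sigma$, since $\sigma\to-\sigma$ sends $S_\omega$ to $-S_\omega^\dagger$.

For a second field $\tilde\sigma$, the resolvent identity gives

$$\tilde U-U=\tilde S_\omega(\tilde\sigma-\sigma)(\psi^0-U).$$

By (A.2), the terms just considered are therefore Lipschitz in $\sigma$ with constants $O(\omega^{-2})$. By dominated convergence, they also converge at each $x$ when $\tilde\sigma\to\sigma$ boundedly and locally uniformly. Their sum over $\omega$ thus has all the properties required of $\mathcal N$.

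It remains to sum the first term. The function $t^2(K_0^2+K_1^2)$ has integral $\pi^2/8$ on $(0,\infty)$, and its second derivative is integrable. The midpoint rule with step $2\pi T\rho$ gives

$$T\sum_\omega k_\omega(\rho)=\frac1{32\pi\rho^3}+O(\rho^{-1}).$$

When $\sigma$ is $C^2$ near $x$, the average of $\sigma-\sigma(x)$ over $\partial B_\rho$ is $O(\rho^2)$. The sum may therefore be exchanged with the radial integral. By (A.1), the result is $-P\sigma(x)$, plus a bounded multiplication operator and an operator with a uniformly integrable kernel applied to $\sigma$. Collecting all terms of (1.3) other than $-P\sigma$ into $\mathcal N$ proves (i). ∎

## Appendix B

Here we construct the function $Z$ of Lemma 3.

Let $W_\epsilon$ equal $W$ for $\rho>\epsilon$ and zero for $\rho<\epsilon$. Let $y_\epsilon$ equal $y$ for $\rho\ge\epsilon$, continued to $\rho<\epsilon$ by the equation $y_\epsilon'=y_\epsilon/s$. Put $\eta_0=-\log y_\epsilon>0$. Equation (2.7) becomes

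$$-\nabla\eta_0+2W_\epsilon\sinh\eta_0\,\nabla\rho=\frac{\nabla\rho}s . \tag{B.1}$$

Under (U), the distance $\rho$ is smooth on $\overline{B_R}\setminus\{x\}$ and satisfies the Laplacian comparison $\Delta\rho\ge s'/s$ [20]. Hence

$${\rm div}\,\frac{\nabla\rho}s=2\pi\delta_x+h,\qquad h=\frac{\Delta\rho-s'/s}{s}\ge0, \tag{B.2}$$

with $h$ bounded on $B_R$. We now correct $\eta_0$ so as to remove $h$.

For a function $\xi$, let $\hat\xi$ be its truncation to $[0,\eta_0]$, and set

$$V(\xi)=2W_\epsilon\big[\sinh\eta_0-\sinh(\eta_0-\hat\xi)\big]\nabla\rho .$$

This vector field is bounded independently of $\xi$ and depends continuously on $\xi$. Schauder's fixed point theorem in $L^2(B_R)$ therefore gives $\xi\in H^1_0(B_R)$ with

$$\int\big(\nabla\xi-V(\xi)\big)\cdot\nabla\varphi\,dA=\int h\varphi\,dA\qquad\text{for all }\varphi\in H_0^1(B_R). \tag{B.3}$$

Since $V$ and $h$ are bounded, $\nabla\xi\in L^p$ for all finite $p$. In particular $\xi$ is continuous on $\overline{B_R}$.

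We show that the truncation is inactive. First take $\varphi=\min(\xi,0)$. Since $V=0$ where $\xi<0$,

$$\int|\nabla\varphi|^2=\int h\varphi\le0,$$

so $\xi\ge0$. Next take $\varphi=\max(\xi-\eta_0,0)$, which vanishes near $x$ and near $\partial B_R$. Where $\varphi>0$, (B.1) gives $V=\nabla\eta_0+\nabla\rho/s$. By (B.2) and (B.3),

$$\int|\nabla\varphi|^2=\int\frac{\nabla\rho}s\cdot\nabla\varphi+\int h\varphi=0,$$

so $\xi\le\eta_0$.

Put $\eta=\eta_0-\xi$, so that $0\le\eta\le\eta_0$. The vector field

$$X=-\nabla\eta+2W_\epsilon\sinh\eta\,\nabla\rho=\frac{\nabla\rho}s+\nabla\xi-V(\xi)$$

has divergence $2\pi\delta_x$. Its rotation by $+\pi/2$ is therefore the gradient of a function $\vartheta$ defined modulo $2\pi$ on $B_R\setminus\{x\}$. Set

$$Z=e^{-\eta+i\vartheta}.$$

In an oriented orthonormal frame,

$$(\partial_1+i\partial_2)\log Z=-2W_\epsilon\sinh\eta\;(\partial_1+i\partial_2)\rho .$$

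Since $2e^{-\eta}\sinh\eta=1-|Z|^2$, this gives $2|\bar\partial Z|=\Omega W_\epsilon(1-|Z|^2)$. Moreover $y_\epsilon\le|Z|\le1$, and $|Z|=y(R)$ on $\partial B_R$.

In $B_\epsilon$ the function $Z$ is holomorphic. It has a simple zero at $x$, because $\xi$ is bounded. Choose the additive constant in $\vartheta$ so that $Z'(0)>0$. Then

$$Z'(0)\ge\lim_{\rho\to0}\frac{y_\epsilon(\rho)}\rho=\frac{y(\epsilon)}\epsilon\,\big[1+O(\epsilon^2)\big],$$

and (2.13) follows from (2.8). ∎
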